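\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[table]{xcolor}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\PC}[1]{\ensuremath{\mathsf{PCat}_{#1}}}
\newcommand{\HPC}{\ensuremath{\mathsf{HPCat}}}
\newcommand{\Cat}[1]{\ensuremath{\mathsf{Cat}_{#1}}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\Dec}{\mathsf{dec}}
\newcommand{\Copy}{\mathsf{copy}}
\newcommand{\op}{\mathit{op}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\old}{\cellcolor{lightgray}}

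\title{On Purely Catalytic P Systems with Two Catalysts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study purely catalytic P systems, in which each catalyst rewrites at most one object per step and may stay idle only if no object is left for it. One catalyst generates only semilinear sets, and three catalysts have been known since 2005 to be computationally complete. We settle the remaining case: two catalysts, in one membrane and without any additional control, compute every recursively enumerable relation between vectors of natural numbers. In particular, they generate and accept all recursively enumerable sets of vectors. In contrast, membership and emptiness are decidable for any number of catalysts if the sets of objects on which they act form a hierarchy.
\end{abstract}

\section{Introduction}

P systems, introduced by P\u aun~\cite{paun}, are a model of parallel computation by multiset rewriting, inspired by the chemistry of the living cell. Catalysts have been part of the model from the start. A catalytic rule $ca\to cv$ replaces an object $a$ by a multiset $v$ and occupies the catalyst $c$ for one step. A system is \emph{purely catalytic} if all its rules have this form. Its objects cannot read one another, and its catalysts have no memory. All coordination comes from maximal parallelism, which forbids a catalyst to stay idle while an object that it could rewrite is waiting.

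This paper concerns the number of catalysts needed for \emph{computational completeness}, that is, for generating all recursively enumerable (r.e.) sets of vectors. Purely catalytic systems with one catalyst generate only semilinear sets~\cite{ide}. Freund, Kari, Oswald and Sos\'ik~\cite{fkos} proved that three catalysts are enough, and that two are enough if catalyst-free rules $a\to v$ are also allowed. This left two cases, which became long-standing open problems of the area (see, e.g.,~\cite{fop}): one catalyst with catalyst-free rules, and two catalysts without them.

Much work has gone into both. One catalyst with catalyst-free rules was shown to simulate partially blind register machines~\cite{fs}, and to be complete under modified semantics~\cite{afi}. Very recently, Sos\'ik~\cite{sosik} proved it complete under the standard semantics, which answers the first problem. Such systems can rewrite unboundedly many objects in one step. The usual translation into purely catalytic form hands all catalyst-free rules to one extra catalyst, and it does not preserve this parallelism. For the second problem, completeness has been obtained by adding control mechanisms~\cite{fop}, or by giving one of the two catalysts a bit of memory~\cite{af}. As far as we know, the problem itself has remained open.

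The question also has a natural reading in scheduling. Two processors execute jobs of unit length. The type of a job determines which processors may run it, and which sets of new jobs it may spawn on each of them. A processor may not idle while a job that it could run is waiting. Can one decide whether some execution finishes all the work?

We prove that two catalysts are computationally complete, so that the answer is no. Our starting point is the work of Akshay, Chakraborty, Das, Jagannath and Sandeep~\cite{acdjs} on Petri nets whose special arcs do or do not respect a hierarchy. An idle catalyst is a zero test on all the objects it could rewrite. If these tests are nested, we obtain a net with hierarchical inhibitor arcs, and hence decidability. If they are not, the difficulty is that a system cannot order a test to take place: an object can leave a catalyst free, but it never learns whether another object used it. We overcome this with a principle used in the undecidability proofs of~\cite{acdjs}. Incorrect steps are permitted, but they all push one linear quantity in the same direction, and the discrepancy can never be repaired.

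Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results. Sections~\ref{sec:hier}--\ref{sec:two} contain the proofs, except for a short calculation given in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write multisets additively, or as words when they occur in rules.

\begin{definition}
A \emph{purely catalytic system} is a tuple $\Pi=(V,C,R,w_0)$. Here $V$ and $C$ are disjoint finite sets of \emph{objects} and \emph{catalysts}, $w_0$ is a finite multiset over $V$, and $R$ is a finite set of rules $ca\to cv$, with $c\in C$, $a\in V$ and $v$ a finite multiset over $V$. We call this rule a \emph{$c$-rule for $a$}, and write $\Dom(c)$ for the set of objects that have a $c$-rule. Some objects $i_1,\dots,i_m$ are designated as \emph{inputs}. The objects $o_1,\dots,o_n$ that have no rule are the \emph{outputs}.
\end{definition}

A \emph{configuration} is a finite multiset over $V$. One copy of each catalyst is always present and is not recorded. A \emph{step} selects a nonempty set of rules, at most one for each catalyst, removes one object for the left side of each, and then adds the right sides. A catalyst with no selected rule is \emph{idle}. The selection must be \emph{maximal}:
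\begin{quote}
if $c$ is idle, then no object of $\Dom(c)$ remains after the removal.
\end{quote}
This is the standard maximally parallel mode. The selection must be non-extendable, but it need not have the largest possible size.

A \emph{computation} is a sequence of steps. It is \emph{halting} if it ends in a configuration where no rule applies, that is, one that consists of outputs. The relation computed by $\Pi$ is
\[
\Rel(\Pi)=\Big\{(\bx,\by)\in\N^m\times\N^n \;\Big|\; \text{some computation leads from } w_0+\sum_j x_j i_j \text{ to } \sum_j y_j o_j\Big\}.
\]
For $m=0$ this is the set \emph{generated} by $\Pi$, and for $n=0$ it is the set \emph{accepted} by $\Pi$. As usual, catalysts are not counted in the result. Since outputs have no rules, they could equally be sent to the environment or to an output membrane when they are created.

\begin{definition}
Given $\Pi$, we consider the following problems.
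\begin{itemize}
\item \textsf{Membership}: given also $(\bx,\by)$, is $(\bx,\by)\in\Rel(\Pi)$?
\item \textsf{Emptiness}: is $\Rel(\Pi)$ empty?
\end{itemize}
\end{definition}

We rely on two published results. A \emph{register machine} is a nondeterministic finite automaton with registers $1,\dots,k$ over $\N$. Each transition increments a register, decrements a positive register, tests that a register is zero, or increments one of $n$ write-only outputs. The machine starts with $\bx$ in its first $m$ registers and zero elsewhere. It computes the set of pairs $(\bx,\by)$ for which it can reach its final state with output $\by$.

\begin{theorem}[\cite{minsky}]\label{thm:minsky}
Every r.e.\ subset of $\N^m\times\N^n$ is computed by a register machine, which can be constructed effectively.
\end{theorem}

In a Petri net, an \emph{inhibitor arc} from a place $p$ to a transition $t$ allows $t$ to fire only when $p$ is empty. The inhibitor arcs are \emph{hierarchical} if the places can be totally ordered so that the places inhibiting any one transition form an initial segment.

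\begin{theorem}[\cite{reinhardt}; see also~\cite{bonnet}]\label{thm:reinhardt}
Reachability is decidable for Petri nets with hierarchical inhibitor arcs.
\end{theorem}

\section{Problem statement and main results}\label{sec:results}

Let \PC{k} be the class of purely catalytic systems with $k$ catalysts. For comparison, let \Cat{k} be the class in which catalyst-free rules are allowed as well. The open problem asks whether \PC{2} generates all r.e.\ sets of vectors. The following subclass helps to locate the source of its power.

\begin{definition}
A purely catalytic system is \emph{hierarchical} if the sets $\Dom(c)$, $c\in C$, are totally ordered by inclusion. We write \HPC{} for the class of these systems, with any number of catalysts.
\end{definition}

\subsection{Known results and our contributions}

Table~\ref{tab} places our results among the earlier ones.

\begin{table}[ht]
\centering
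\begin{tabular}{|c|c|c|}
\hline
 & Generates all r.e.\ sets & Membership\\
\hline
\Cat{1} & \old yes \cite{sosik} & \old undecidable \cite{sosik}\\
\Cat{2} & \old yes \cite{fkos} & \old undecidable \cite{fkos}\\
\hline
\PC{1} & \old no \cite{ide} & \old decidable \cite{ide}\\
\HPC & no [Thm~\ref{thm:hier}] & decidable [Thm~\ref{thm:hier}]\\
\PC{2} & yes [Thm~\ref{thm:main}] & undecidable [Cor.~\ref{cor:main}]\\
\PC{3} & \old yes \cite{fkos} & \old undecidable \cite{fkos}\\
\hline
\end{tabular}
\caption{The power of catalysts. Earlier results are shaded.}\label{tab}
\end{table}

\begin{itemize}
\item We treat \emph{catalysts with hierarchy} in Section~\ref{sec:hier}. Decidability follows from a direct translation into nets with hierarchical inhibitor arcs.

\item We \emph{add a copy operation to Petri nets} in Section~\ref{sec:copy}. The operation adds to one place \emph{at least} as many tokens as another place holds. Lemma~\ref{lem:copy} shows that this one-sided guarantee is enough to simulate register machines.

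\item We treat \emph{two catalysts without hierarchy} in Section~\ref{sec:two}, which contains the main new construction. A linear invariant forces the first catalyst to be idle at the end of every simulated transition. During a copy, the same invariant forces the second catalyst to be idle once, and this obliges every token to move. Theorem~\ref{thm:main} concludes that \PC{2} computes all r.e.\ relations. The number two is optimal. It also holds for acceptance in every dimension, whereas in the classical accepting constructions the number of catalysts grows with the dimension (see~\cite{fop}).
\end{itemize}

\section{Catalysts with Hierarchy}\label{sec:hier}

\begin{theorem}\label{thm:hier}
Membership and emptiness are decidable for \HPC.
\end{theorem}

\begin{proof}
Let $\Dom(c_1)\subseteq\dots\subseteq\Dom(c_k)$. We build a net with a place for each object, a place $s$, and a place $s_\rho$ for each nonempty set $\rho$ of rules containing at most one rule per catalyst. Each $\rho$ has two transitions. The first consumes a token from $s$ and the objects on the left sides of $\rho$, and marks $s_\rho$. The second consumes the token in $s_\rho$, produces the right sides, and marks $s$. It is inhibited by the places in $\Dom(c)$ for every catalyst $c$ that is idle in $\rho$.

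The two transitions together perform exactly a maximal step with selection $\rho$. Hence $(\bx,\by)\in\Rel(\Pi)$ iff the marking $s+\sum_j y_jo_j$ is reachable from $s+w_0+\sum_j x_ji_j$. For emptiness, we add an initial phase that produces arbitrary inputs before marking $s$, add transitions that delete outputs, and ask whether the marking $s$ is reachable.

Every nonempty set of inhibiting places equals some $\Dom(c_j)$. List the places of $\Dom(c_1)$ first, then those of $\Dom(c_2)\setminus\Dom(c_1)$, and so on, with all other places last. The inhibitor arcs are hierarchical for this order, so Theorem~\ref{thm:reinhardt} applies.
\end{proof}

\section{Adding a Copy Operation to Petri Nets}\label{sec:copy}

We now introduce the model that two catalysts will simulate. It has no zero tests, apart from the requirement that all places be empty at the end.

\begin{definition}
A \emph{copy net} $N$ has a finite set of states, with an initial state $q_0$ and a final state $q_f$, and a finite set $P$ of places. Among the places are distinct places $U$, $G$ and $I_1,\dots,I_m$. There are finitely many transitions $(q,\op,\bv,\be,q')$, where $q\ne q_f$ and $q'$ are states, $\bv\in\N^P$, $\be\in\N^n$, and $\op$ is one of the following operations on a marking $M\in\N^P$.
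\begin{itemize}
\item $\Skip$ leaves $M$ unchanged.
\item $\Dec(r)$, for $r\in P$, requires $M(r)\geq1$ and removes one token from $r$.
\item $\Copy$ adds $h$ tokens to $G$, for an arbitrary $h\ge M(U)$. It is \emph{exact} if $h=M(U)$.
\end{itemize}
Firing the transition leads from $(q,M,\by)$ to $(q',M'+\bv,\by+\be)$, where $M'$ is a result of applying $\op$ to $M$.
\end{definition}

Let $M_\bx$ be the marking with $x_j$ tokens in $I_j$ and none elsewhere. We write $\Rel(N)$ for the set of pairs $(\bx,\by)$ such that some run leads from $(q_0,M_\bx,\mathbf 0)$ to $(q_f,\mathbf 0,\by)$. We write $\Rel_=(N)$ for the subset obtained from runs in which every copy is exact.

\begin{lemma}\label{lem:copy}
For every r.e.\ set $S\subseteq\N^m\times\N^n$, one can construct a copy net $N$ with $\Rel_=(N)=\Rel(N)=S$.
\end{lemma}

The place $G$ plays the role of its namesake in the positivity reduction of~\cite{acdjs}. It is loaded with the number of firings that are due, so that emptying it shows that no loop stopped early. The particular gadget for zero tests, based on a triple $(b,z,bz)$, is due to Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki~\cite{clllm}. We need only observe that an excess in $G$ does no harm.

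\begin{proof}
Take a register machine with $k$ registers that computes $S$. Besides $U,G,I_1,\dots,I_m$, the net has a place $Z$ and places $P_r,\bar P_r$ for $1\le r\le k$. We write $p^+$ for adding a token to $p$ and $p^-$ for removing one. We write $(\cdots)^*$ for a sequence that the finite control repeats any number of times. The net runs through five phases.
\begin{enumerate}
\item $(U^+\,\bar P_1^+\cdots\bar P_k^+)^*$.
\item $(\Copy\ Z^+)^*$.
\item $(I_j^-\,\bar P_j^-\,P_j^+)^*$, for $j=1,\dots,m$ in turn.
\item The net follows the machine from its initial state to its final state, and produces the same outputs. An increment of $r$ becomes $\bar P_r^-P_r^+$, a decrement becomes $P_r^-\bar P_r^+$, and a zero test becomes
\[
(\bar P_r^-\,P_r^+\,G^-)^*\quad(P_r^-\,\bar P_r^+\,G^-)^*\quad Z^-\,Z^-.
\]
\item The net removes any number of tokens from $U$ and from the places $P_r,\bar P_r$, and enters $q_f$.
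\end{enumerate}

We first show $S\subseteq\Rel_=(N)$. Given an accepting run of the machine, let $b$ bound its register values and let $z$ be twice its number of zero tests. Repeat the first loop $b$ times and the second $z$ times, with exact copies. Then $G$ holds $bz$ tokens. Load the whole input and follow the run, repeating both loops of each zero test $b$ times. This empties $G$ and $Z$, and phase~5 empties the other places.

Next we show $\Rel(N)\subseteq S$. Consider a run that ends in $(q_f,\mathbf0,\by)$, and let $b$ be the number of iterations in phase~1. Only phase~3 touches the places $I_j$, so it loads the whole input. In phase~4, we have $M(P_r)+M(\bar P_r)=b$ after each simulated instruction and after each loop iteration. Put
\[
f=M(G)-b\,M(Z).
\]
Then $f\geq0$ after phase~2. A zero test whose loops run $i$ and $j$ times has $i,j\le b$, and it adds $2b-i-j\geq0$ to $f$. Nothing else changes $f$ after phase~2, and $f=0$ at the end. Hence $i=j=b$ in every test. From $i=b$ we see that $P_r$ was empty before the test, and from $j=i$ that the test leaves $P_r$ and $\bar P_r$ unchanged. So phase~4 follows a correct run of the machine, with input $\bx$ and output $\by$.
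\end{proof}

\section{Two Catalysts without Hierarchy}\label{sec:two}

\begin{theorem}\label{thm:main}
For every r.e.\ set $S\subseteq\N^m\times\N^n$, one can construct a purely catalytic system $\Pi$ with two catalysts such that $\Rel(\Pi)=S$.
\end{theorem}

By Lemma~\ref{lem:copy}, it is enough to turn a copy net $N$ into a system $\Pi\in\PC{2}$ with
\begin{equation}\label{eq:goal}
\Rel_=(N)\subseteq\Rel(\Pi)\subseteq\Rel(N).
\end{equation}

The idea is as follows. The catalysts are called $\alpha$ and $\beta$. A single control object uses one catalyst at a time, and so \emph{offers} the other to the objects that represent tokens. Once a token starts to move, it must use the catalysts in a prescribed order. We give $\alpha$ a positive weight and $\beta$ a negative one, and compare the weight offered by the control with the weight held by the moving tokens. Each operation of the net has a price, and $\alpha$ can be idle at the end of the operation only if exactly this price has been paid. Each price can be paid in just one way. If $\alpha$ is not idle at that point, the tokens are left with a weight that they can never lose.

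\subsection{Reduction from copy nets to \PC{2}}

Number the places of $N$ as $1,\dots,d-1$. We add a place $d$ that initially holds one token, called the \emph{anchor}. We also add a state $q_e$ and the transition $(q_f,\Dec(d),\mathbf0,\mathbf0,q_e)$. No other transition touches place $d$. Call the resulting net $N'$.

\medskip\noindent\textbf{Weights and words.}
Let $B=d+1$ and $A=4B-1$. The \emph{weight} $w(u)$ of a word $u\in\{\alpha,\beta\}^*$ is the sum of the weights of its letters, where
\[
w(\alpha)=A,\qquad w(\beta)=-B.
\]
The \emph{prices} of the operations are
\[
\pi(\Skip)=0,\qquad \pi(\Copy)=B,\qquad \pi(\Dec(r))=g_r:=B+r\quad(1\le r\le d).
\]
They are pairwise distinct, and the nonzero ones lie between $B$ and $2B-1$. Define the words
\[
X=\beta\alpha^B\beta^{A-1},\qquad Y=\alpha^B\beta^A,\qquad
D_r=\beta\alpha^{g_r}\beta^{4g_r-1},\qquad E=\beta\alpha^{2B+1}.
\]
Put $C_r=XY$ for $r<d$, and $C_d=X$. We call $C_r$ the \emph{cycle word} and $D_r$ the \emph{deletion word} of place $r$. Each operation has a regular language:
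\[
L(\Skip)=\{\varepsilon\},\qquad L(\Dec(r))=\{D_r\},\qquad
L(\Copy)=\beta\alpha\;X^*\;\beta\;Y^*\;\alpha^{B-1}\beta^{A-1}.
\]
A \emph{block} for $\op$ is a word $u\alpha$ with $u\in L(\op)$. The following facts are verified in Appendix~\ref{app}.

\begin{lemma}\label{lem:words}\leavevmode
\begin{enumerate}
\item[(a)] We have $w(C_r)=0$ and $w(D_r)=-g_r$, and $w(u)=-\pi(\op)$ for all $u\in L(\op)$. Every block has weight at least $2B$.
\item[(b)] If $u'\alpha$ is a prefix of $E$ or of a word in some $L(\op)$, then $u'=\beta$ or $w(u')>0$.
\item[(c)] Every prefix of $C_r$ or $D_r$ has weight at most $2AB$, whereas $w(E)>2AB$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Tokens.}
For each place $r$ there is an object $a_r$, a \emph{resting token} of type $r$. For $W\in\{C_r,D_r\}$ and $0<i<|W|$ there is an object $[r,W,i]$, a \emph{moving token} of type $r$. For $0\le i<|W|$, with $c$ the $(i+1)$st letter of $W$, we include the rule
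\[
c\,[r,W,i]\to c\,[r,W,i+1].
\]
At the two ends of a word, this notation stands for
\[
[r,W,0]=a_r,\qquad [r,D_r,|D_r|]=\text{the empty multiset},\qquad
[r,C_r,|C_r|]=\begin{cases}a_U\,a_G&\text{if }r=U,\\ a_r&\text{otherwise.}\end{cases}
\]
Thus a token either follows its deletion word and disappears, or follows its cycle word and comes back to rest. A token of type $U$ creates a new token of type $G$ whenever it completes its cycle. All these words begin with $\beta$, so a resting token has $\beta$-rules and no $\alpha$-rule.

\medskip\noindent\textbf{Control.}
We build a finite graph with edges labelled by $\alpha$ or $\beta$. Its \emph{main vertices} are the states of $N'$. For each transition $(q,\op,\bv,\be,q')$, we insert a finite automaton with fresh inner vertices, whose paths from $q$ to $q'$ spell exactly the blocks for $\op$. The last edge of these paths \emph{emits} the multiset $\sum_r v_ra_r+\sum_je_jo_j$. From $q_e$ we add a path that spells $E$ and ends in a fresh vertex $\bot$. No other edge emits anything.

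Every vertex except $\bot$ is a \emph{control object}, and $\bot$ stands for the empty multiset. Write $\bar\alpha=\beta$ and $\bar\beta=\alpha$. An edge from $p$ to $p'$ with label $c$ and emission $v$ gives the rule
\[
\bar c\,p\to\bar c\,p'\,v .
\]
When this rule is applied, we say that the control \emph{offers} $c$.

\medskip\noindent\textbf{Trap.}
As is customary, there is a trap object $\#$. We include the rule $\alpha\,p\to\alpha\,\#$ whenever $p$ is a control object, a moving token or $\#$ itself. A computation that applies such a rule never halts. These rules ensure that \emph{resting tokens and outputs are the only objects outside $\Dom(\alpha)$}.

\medskip
The initial multiset is $w_0=q_0+a_d$, and the inputs are $a_{I_1},\dots,a_{I_m}$. This completes the definition of $\Pi$. A configuration $(q,M,\by)$ of $N'$ is represented by the \emph{clean} configuration
\[
\langle q,M,\by\rangle=q+\sum_rM(r)\,a_r+\sum_jy_jo_j .
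\]
On every input, $\Pi$ starts in the clean configuration that represents the initial configuration of $N'$.

\subsection{From exact runs to halting computations}

\begin{lemma}[Forward direction]\label{lem:forward}
$\Rel_=(N)\subseteq\Rel(\Pi)$.
\end{lemma}

\begin{proof}
Let $(\bx,\by)\in\Rel_=(N)$. Then $N'$ has a run on input $\bx$, with exact copies, that ends in $(q_e,\mathbf0,\by)$. We simulate its transitions one at a time, passing from one clean configuration to the next. Note that a step that uses both catalysts is always maximal. Let $M$ be the current marking and $\op$ the next operation. We first let the control offer a word of $L(\op)$.
\begin{itemize}
\item For $\Skip$, there is nothing to do.
\item For $\Dec(r)$, the control offers $D_r$. One token of type $r$ takes all the offers and disappears.
\item For $\Copy$, let $h=\sum_{r<d}M(r)$. The control offers $\beta\alpha X^h\beta Y^h\alpha^{B-1}\beta^{A-1}$. The anchor takes the initial $\beta\alpha$, which is a prefix of its cycle word. The $h$ other tokens then take one copy of $X$ each, along their cycle words.

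Now the next letter of every token is $\alpha$, so no token has a $\beta$-rule. The control can therefore offer the middle $\beta$ in a maximal step in which $\beta$ is idle.

After this, the $h$ tokens take one copy of $Y$ each, and the anchor takes $\alpha^{B-1}\beta^{A-1}$. Each of these tokens has completed exactly one cycle, so exactly $M(U)$ tokens of type $G$ have been created.
\end{itemize}
In each case, all tokens are now resting. The control offers the last $\alpha$ of the block with $\alpha$ idle, which is a maximal step, and emits the required tokens and outputs.

We eventually reach $\langle q_e,\mathbf0,\by\rangle$. No token is left, so the control runs through $E$ alone and disappears. The computation halts with output $\by$.
\end{proof}

\subsection{From halting computations to runs}

Fix a halting computation of $\Pi$ on input $\bx$. It applies no trap rule. The control object must disappear, so it follows a path from $q_0$ to $\bot$. The word that it offers is therefore a sequence of blocks followed by $E$. Until it disappears there is exactly one control object, and each step has one of four kinds.
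\begin{itemize}
\item In a \emph{joint step}, the control offers a catalyst, and this catalyst rewrites a token.
\item In a \emph{check}, the control offers $\alpha$, and $\alpha$ is idle. By maximality, \emph{all tokens are resting}.
\item In a \emph{gap}, the control offers $\beta$, and $\beta$ is idle. By maximality, \emph{no token is resting}.
\item In a \emph{stall}, the control is not rewritten and offers nothing. Since the control belongs to $\Dom(\alpha)$, the catalyst $\alpha$ rewrites a token. The catalyst $\beta$ rewrites another token or is idle.
\end{itemize}

\begin{definition}
The \emph{level} of a moving token $[r,W,i]$ is the weight of the first $i$ letters of $W$. All other objects have level $0$. The level $\Lambda$ of a configuration is the sum of the levels of its objects.
\end{definition}

We have $\Lambda=0$ in a clean configuration, and also just before a check. By Lemma~\ref{lem:words}(a), a token rule with catalyst $c$ changes $\Lambda$ by $w(c)$, with one exception: the last rule of $D_r$ changes it by $w(c)+g_r$. Control rules do not change $\Lambda$.

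For a step that is not a check, define its \emph{cost} as the change in $\Lambda$ minus the weight offered. The possible costs are as follows.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Step & Cost\\
\hline
joint step that deletes no token & $0$\\
gap & $B$\\
joint step that deletes a token of type $r$ & $g_r$\\
stall & at least $A-B\geq2B$\\
\hline
\end{tabular}
\end{center}
Consider consecutive steps, none of them a check, during which the control offers the word $u$. If their total cost is $\kappa$, then
\begin{equation}\label{eq:level}
\Lambda_{\mathrm{after}}=\Lambda_{\mathrm{before}}+w(u)+\kappa,\qquad\kappa\geq0 .
\end{equation}
Every nonzero cost is at least $B$, and $B,g_1,\dots,g_d$ are distinct and less than $2B$. The table therefore gives the next lemma.

\begin{lemma}\label{lem:price}
Suppose that a sequence of steps without a check has total cost $\pi(\op)$. Then it contains no stall. If $\op=\Copy$, it contains exactly one gap and deletes no token. If $\op=\Dec(r)$, it contains no gap and deletes exactly one token, which has type $r$.
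\end{lemma}

We now show that an excess in the level cannot be repaired.

\begin{lemma}\label{lem:excess}
In a halting computation:
\begin{enumerate}
\item[(a)] $\Lambda\le2AB$ just after the control disappears;
\item[(b)] $\Lambda<2B$ whenever the control is at a main vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a configuration with no control object and with $\Lambda>2AB$. By Lemma~\ref{lem:words}(c), it contains at least two moving tokens. In particular, the computation has a further step. Both tokens belong to $\Dom(\alpha)$, and $\beta$ rewrites at most one of them, so $\alpha$ is not idle. The step thus raises $\Lambda$ by at least $A-B>0$. The same reasoning applies to the next configuration, and so on. This contradicts halting.

(b) Suppose that the control is at a main vertex and $\Lambda\geq2B$. Assume that a check occurs later, and take the first one. The word offered before this check consists of complete blocks followed by a word $u'$, where $u'\alpha$ is a prefix of a block or of $E$. Complete blocks have positive weight. If $u'\alpha$ is itself a block, then $w(u')>-2B$ by Lemma~\ref{lem:words}(a). Otherwise $w(u')\geq-B$ by Lemma~\ref{lem:words}(b). In both cases \eqref{eq:level} gives $\Lambda>0$ just before the check, which is impossible.

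So no further check occurs. By \eqref{eq:level}, the level just after the control disappears is at least $w(E)>2AB$. This contradicts~(a).
\end{proof}

The next lemma rules out checks in the interior of a block. It will also provide the final test for emptiness.

\begin{lemma}\label{lem:early}
Start from a clean configuration of the computation. Suppose that the first subsequent check occurs after the control has offered $u'$, where $u'\alpha$ is a prefix of $E$ or of a word in some $L(\op)$. Then the clean configuration contains no token.
\end{lemma}

\begin{proof}
Let $\kappa$ be the cost of the steps before the check. By \eqref{eq:level}, $w(u')+\kappa=0$, so $w(u')\le0$. Lemma~\ref{lem:words}(b) gives $u'=\beta$, and hence $\kappa=B$. By Lemma~\ref{lem:price}, these steps include a gap and no stall. Only one letter is offered, so the gap is the only step. It starts in the clean configuration, where every token is resting. As a gap allows no resting token, there is no token at all.
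\end{proof}

\begin{lemma}\label{lem:block}
Suppose that the computation is in a clean configuration $\langle q,M,\by\rangle$ with $M(d)=1$, and that the control next traverses the automaton of a transition $t$ of $N'$. At the end of this traversal, the computation is in a clean configuration $\langle q',M',\by'\rangle$ such that firing $t$ can lead from $(q,M,\by)$ to $(q',M',\by')$.
\end{lemma}

\begin{proof}
Let $\op$ be the operation of $t$, and let $u\alpha$ be the block offered. The anchor is present, so by Lemma~\ref{lem:early} no letter of $u$ is offered in a check. If the last $\alpha$ were not offered in a check either, then by \eqref{eq:level} the control would reach a main vertex with $\Lambda\geq w(u\alpha)\geq2B$. This contradicts Lemma~\ref{lem:excess}(b).

Hence the last step of the traversal is its only check, and all tokens are resting just before it. By \eqref{eq:level}, the earlier steps have total cost $-w(u)=\pi(\op)$. We apply Lemma~\ref{lem:price} to these steps. None of them is a stall, so there are exactly $|u|$ of them.
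\begin{itemize}
\item \textbf{Case $\op=\Skip$.} There are no such steps, and the tokens are unchanged.

\item \textbf{Case $\op=\Dec(r)$.} There are $|D_r|$ steps, all of them joint, and a token of type $r$ is deleted. This token starts at rest, so it needs $|D_r|$ rule applications to disappear. Therefore no other token is rewritten.

\item \textbf{Case $\op=\Copy$.} No token is deleted, and one step is a gap. Each of the $M(U)$ tokens of type $U$ is resting at the start, moving at the gap, and resting again at the check. So each of them completes its cycle at least once, and at least $M(U)$ tokens of type $G$ are created. The number of tokens of every other type is unchanged.
\end{itemize}
In each case, the tokens present just before the check represent a result of applying $\op$ to $M$. The check then emits the tokens and outputs of $t$ and moves the control to its target state.
\end{proof}

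\begin{lemma}[Backward direction]\label{lem:backward}
$\Rel(\Pi)\subseteq\Rel(N)$.
\end{lemma}

\begin{proof}
The computation starts in a clean configuration that contains the anchor. Only the transition from $q_f$ to $q_e$ changes place $d$, so Lemma~\ref{lem:block} applies to each block in turn. The computation thus reaches a clean configuration $\langle q_e,M,\by\rangle$ with $M(d)=0$. Moreover, ignoring place $d$, the net $N$ has a run from $(q_0,M_\bx,\mathbf0)$ to $(q_f,M,\by)$.

The control now offers $E$. If no check occurred during this word, \eqref{eq:level} would give $\Lambda\geq w(E)>2AB$ when the control disappears, contrary to Lemma~\ref{lem:excess}(a). So a check occurs, and Lemma~\ref{lem:early} gives $M=\mathbf0$. No output is emitted along $E$. The output of the computation is therefore $\by$, and $(\bx,\by)\in\Rel(N)$.
\end{proof}

Lemmas~\ref{lem:forward} and~\ref{lem:backward} establish \eqref{eq:goal}, and Theorem~\ref{thm:main} follows.

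\begin{corollary}\label{cor:main}
In every dimension, the sets generated by \PC{2} and the sets accepted by \PC{2} are exactly the r.e.\ sets. Emptiness is undecidable for \PC{2}, and membership is undecidable for a fixed system in \PC{2}. None of this holds for \PC{1}.
\end{corollary}

\begin{proof}
The relation $\Rel(\Pi)$ is always r.e., since computations can be enumerated. The converse is Theorem~\ref{thm:main} with $m=0$ or $n=0$. The construction is effective, so emptiness of r.e.\ sets reduces to emptiness for \PC{2}. Any non-recursive r.e.\ set gives the fixed system. Finally, $\PC{1}\subseteq\HPC$, so Theorem~\ref{thm:hier} gives the last statement.
\end{proof}

\begin{remark}
The simulation has polynomial overhead. Fix the register machine, suppose that it accepts $\bx$ in $T$ steps, and put $s=1+T+\sum_jx_j$. In Lemma~\ref{lem:copy} we may take $b,z=O(s)$. The run of the net then has $O(s)$ copies and $O(s^2)$ other transitions, and its markings have $O(s^2)$ tokens. In Lemma~\ref{lem:forward}, a copy takes time linear in the number of tokens, and every other transition takes constant time. So $\Pi$ has a halting computation with the same output and $O(s^3)$ steps.
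\end{remark}

\section{Conclusion}

We have shown that two is the least number of catalysts for which purely catalytic P systems are computationally complete, both as generators and as acceptors. Together with Sos\'ik's theorem~\cite{sosik}, this closes the two cases left by~\cite{fkos}. Two features of our construction are unavoidable. The domains of the catalysts must be incomparable, by Theorem~\ref{thm:hier}. The system must also be nondeterministic, since deterministic catalytic systems are not universal~\cite{iy}. We have not tried to keep the number of rules small, and we do not know whether the cubic overhead can be made linear.

\appendix
\section{Appendix: weights of the words}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
(a) Each of $X$ and $Y$ has $B$ letters $\alpha$ and $A$ letters $\beta$, so it has weight $BA-AB=0$. Hence $w(C_r)=0$. Next,
\[
w(D_r)=g_r(4B-1)-4g_rB=-g_r.
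\]
If we remove the factors $X^*$ and $Y^*$ and the middle $\beta$ from a word of $L(\Copy)$, what remains is $X$. So the word has weight $-B$. The empty word has weight $0$. Finally, a block for $\op$ has weight
\[
A-\pi(\op)\geq(4B-1)-(2B-1)=2B.
\]

(b) In $D_r$ and in $E$, each letter $\alpha$ is preceded by a prefix of the form $\beta\alpha^l$. This prefix is $\beta$ if $l=0$, and otherwise has weight $lA-B>0$.

In a word of $L(\Copy)$, the first $\alpha$ is preceded by $\beta$. Every other $\alpha$ is preceded by a prefix of the form $\beta\alpha X^i\beta Y^j\alpha^l$ with $i,j,l\geq0$. This includes the letters $\alpha$ inside a copy of $X$: there $j=0$, and the displayed second $\beta$ is the first letter of that copy. Such a prefix has weight
\[
A-2B+lA\geq2B-1>0.
\]

(c) Each of $C_r$ and $D_r$ contains at most $2B$ letters $\alpha$, so its prefixes have weight at most $2AB$. On the other hand, $w(E)=2AB+A-B>2AB$.
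\end{proof}

\end{document}
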